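\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SF}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Pre-images of slice-polynomial functions]
{A Sharp Fundamental Theorem of Algebra for Slice-Polynomial Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altavilla and Sarfatti proved that a slice-polynomial function $P$ of twistor
degree $d$, its companion and its extension to the real axis together attain a
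generic quaternion $d$ times. We count the pre-images under $P$ alone. Outside a
ball and at most one affine $2$-plane, their number, with multiplicity, lies
between $d/2-4$ and $d/2+4$, and this is optimal for every $d$. We classify the
functions for which this number is generically constant. We also extend the
simultaneous count to all quaternions. The three maps may have common omitted
values, and we show that these form one of exactly seven types of sets.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and motivation}

A quaternionic polynomial of degree $n\ge1$, with coefficients on one side,
attains every value, and attains a generic one $n$ times. The twistor
description of slice regularity \cite{GSS,Alt} leads to a larger class of maps,
the \emph{slice-polynomial functions} of Altavilla and Sarfatti \cite{AS}, whose
lifts parameterise rational ruled surfaces in $\mathbb{CP}^3$. This paper
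determines how much of the Fundamental Theorem of Algebra survives in that
class. We first describe what is known.

\subsection{Slice-polynomial functions and their pre-images}
Let $\SF=\{I\in\HH: I^2=-1\}$. A slice regular function $P:\HH\setminus\R\to\HH$
is slice-polynomial if its stem function agrees on the upper half-plane $\C^+$
with a polynomial $F:\C\to\HH\otimes\C$. We call $n=\deg F$ the \emph{degree} of
$P$. \emph{Throughout the paper $P$ is not slice-constant, that is, $n\geq1$.}

In \cite{AS}, $P$ is studied together with a \emph{companion} $P^\vee$ and an
\emph{extension} $P_\R:\SF\times\R\to\HH$. The pre-images of $q\in\HH$ under
$P$, $P^\vee$ and $P_\R$ correspond to the roots of a complex polynomial $D_q$
lying in $\C^+$, in the lower half-plane $\C^-$ and in $\R$, respectively (see
Section~\ref{prelim}). The \emph{twistor degree} of $P$ is $d=\max_q\deg D_q$.
The main theorem of that paper \cite[Theorem 1.4]{AS} is the equality
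\begin{equation}\label{count}
\#P^{-1}(q)+\#(P^\vee)^{-1}(q)+\#P_\R^{-1}(q)=d
\end{equation}
for \emph{generic} $q$, that is, outside a proper real algebraic subset of $\HH$.

Since then, Ghiloni and Perotti \cite{GP2} have described the fibres of
arbitrary slice regular functions. They showed that the complex curves contained
in fibres, called \emph{wings}, are at most two or form a family over a circle.
Mongodi \cite{Mon} counted zeros by intersecting the stem function with a
quadric cone. The values omitted by slice regular functions defined on the whole
of $\HH$ were studied by Bisi and Winkelmann \cite{BW} and by Ren and Zhao
\cite{RZ}; such functions coincide with their companions. To our knowledge, it
was not known how the $d$ pre-images in \eqref{count} are shared among the three
maps. Formula \eqref{count} does not guarantee that $P$ receives any of them.

\subsection{The results}
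We write $N^+(q)$, $N^-(q)$, $N^0(q)$ for the numbers of roots of $D_q$ in
$\C^+$, $\C^-$, $\R$, with multiplicity. These are the three terms of
\eqref{count} counted with multiplicity. They are infinite on the set
$W=\{q: D_q\equiv0\}$ of values of the wings. The first theorem deals with the
quaternions left out by \eqref{count}.

\begin{theorem}\label{A}
Let $P$ be a slice-polynomial function of degree $n$ and twistor degree $d$.
Then $n\le d\le 2n$, the set $W$ has at most two points, and the following hold.
\begin{enumerate}[(1)]
\item The set $\Pi$ where $N^++N^-+N^0\neq d$ is empty if $d>n$, and is a real
affine $2$-plane if $d=n$. For $0\le m<d$, the points where this sum is at most
$m$ form, together with $W$, a possibly empty affine subspace of $\Pi$.
\item The set $\Delta\supseteq\Pi$ where \eqref{count} fails is real algebraic,
of dimension at most $2$. Outside $\Delta$ we have $\#P^{-1}(q)=N^+(q)$.
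\item The set of values omitted by all of $P$, $P^\vee$, $P_\R$ is empty, or a
point, or a line minus zero, one or two points, or a $2$-plane minus one or two
points. All seven cases occur.
\end{enumerate}
\end{theorem}

\noindent Part (3) corrects \cite[Theorem 1.5]{AS}, where the omitted set is
stated to be always empty (see Remark~\ref{counter}). Our main result is a
Fundamental Theorem of Algebra for $P$ alone.

\begin{theorem}\label{B}
Let $P$ be a slice-polynomial function of twistor degree $d$. There is $R>0$
such that $N^\pm(q)\geq\frac12\deg D_q-4$ whenever $|q|>R$. In particular,
\begin{equation}\label{half}
\frac d2-4\le N^+(q)\le\frac d2+4\qquad\text{for } |q|>R,\ q\notin\Pi .
\end{equation}
Conversely, let $d\ge1$ and $0\le\nu\le d$ be integers with $|\nu-d/2|\le4$. Then
some slice-polynomial function of twistor degree $d$ attains each point of an
unbounded open set exactly $\nu$ times.
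\end{theorem}

\noindent Thus, \emph{if $d\ge9$, then $P$ attains every sufficiently large
quaternion outside $\Pi$, and this fails for every $d\le8$}. When $\Pi$ is empty
the optimal threshold is $5$ (Proposition~\ref{five}). Finally, we find all the
functions for which an exact formula like \eqref{count} holds without the
companion.

\begin{theorem}\label{C}
Let $P$, $F$, $n$, $d$ be as above. The number $\#P^{-1}(q)$ is generically
constant if and only if at least one of the following holds:
\begin{enumerate}[(i)]
\item $P$ is a quaternionic polynomial;
\item $F=G\circ p$, where $G:\C\to\HH\otimes\C$ is a polynomial and $p$ is a real
polynomial of even degree;
\item the image of $P_\R$ lies in a real affine hyperplane, $d$ is even and, in
case $n$ is odd, the leading coefficient of $D_q$ (which is then independent of
$q$) is positive.
\end{enumerate}
The constant is then $d/2$.
\end{theorem}

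Section~\ref{prelim} sets up the notation and describes $P$ as a family of round
spheres. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections
\ref{simult}, \ref{alone} and \ref{constant}, respectively. Dimensions are real
dimensions of semialgebraic sets, whose standard properties \cite{BCR} we use
freely.

\section{Slice-polynomial functions and families of spheres}\label{prelim}

We denote by $\imath$ the imaginary unit of $\C$, keeping $i,j,k$ for the
quaternionic ones. The Euclidean product of $\HH$ extends to a $\C$-bilinear
form $\la\cdot,\cdot\ra$ on $\HH\otimes\C\simeq\C^4$. Bars, $\RRe$ and $\IIm$
always refer to $\imath$. Consider a polynomial
\[
F(v)=\sum_{l=0}^n v^la_l=f_0(v)+f_1(v)i+f_2(v)j+f_3(v)k,
\qquad a_l\in\HH\otimes\C,\quad a_n\ne0,
\]
where $f_0,\dots,f_3\in\C[v]$. Write $F=F_1+\imath F_2$ with $F_1,F_2:\C\to\HH$,
and set
\[
\Phi:\C\times\SF\to\HH,\qquad \Phi(v,I)=F_1(v)+IF_2(v).
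\]
For $\alpha\in\R$, $\beta>0$ and $I\in\SF$, the three maps under study are
\begin{equation}\label{three}
\begin{gathered}
P(\alpha+I\beta)=\Phi(\alpha+\imath\beta,I),\qquad
P^\vee(\alpha+I\beta)=\Phi(\alpha-\imath\beta,-I),\\
P_\R(I,\alpha)=\Phi(\alpha,I).
\end{gathered}
\end{equation}
So $P^\vee$ is the slice-polynomial function given by
$F^\vee(v)=\overline{F(\bar v)}$, and the left hand side of \eqref{count} is
$\#\Phi^{-1}(q)$. We say that $F$ is \emph{real} if $F^\vee=F$. This means that
$P$ is a quaternionic polynomial. For $q\in\HH$ we put
\begin{equation}\label{D}
D_q=\la F-q,F-q\ra=\la F,F\ra-2\la F,q\ra+|q|^2\in\C[v].
\end{equation}

\begin{remark}
These definitions agree with those of \cite{AS}. There one writes
$P=P_+*\ell_++P_-*\ell_-$, with $\ell_\pm(\alpha+I\beta)=(1\mp Ii)/2$ and
$P_\pm(q)=\sum q^lp_l^\pm$. This corresponds to
$a_l=p_l^+\frac{1-\imath i}2+p_l^-\frac{1+\imath i}2$, and exchanging $P_+$ with
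$P_-$ conjugates each $a_l$. The splitting functions of $P$ are
\[
g=f_0+\imath f_1,\quad \hat g=f_0-\imath f_1,\quad
h=f_2+\imath f_3,\quad \hat h=f_2-\imath f_3 .
\]
If $q=x_0+x_1i+x_2j+x_3k$, $q_1=x_0+\imath x_1$ and $q_2=x_2+\imath x_3$, then
\begin{equation}\label{split}
D_q=(g-q_1)(\hat g-\bar q_1)+(h-q_2)(\hat h-\bar q_2),
\end{equation}
which is the determinant of \cite[Section 4]{AS}.
\end{remark}

Let $S_v=\Phi(\{v\}\times\SF)$. If $F_2(v)=0$ this is a point. Otherwise it is
the round $2$-sphere of centre $F_1(v)$ and radius $|F_2(v)|$ in the hyperplane
through $F_1(v)$ orthogonal to $F_2(v)$. In either case $S_v$ determines $F(v)$
up to conjugation. Part (a) of the next lemma is well known \cite{GP1,AS,Mon}.

\begin{lemma}\label{basic}
Let $v\in\C$ and $q\in\HH$.
\begin{enumerate}[(a)]
\item $D_q(v)=0$ if and only if $q\in S_v$. In this case, if $F_2(v)\neq0$, then
$\Phi(v,I)=q$ for exactly one $I$. If $F_2(v)=0$, this holds for all $I$, and
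$D_q'(v)=0$.
\item If $F_2(v)\ne0$ and $F'(v)\neq0$, then the affine function
$q\mapsto D_q'(v)$ does not vanish identically on $S_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $v$ we have $D_q=|q-F_1|^2-|F_2|^2-2\imath\la q-F_1,F_2\ra$ and
$D_q'=2\la F',F-q\ra$, which gives (a). If $\la F',\imath F_2-IF_2\ra=0$ for all
$I\in\SF$, then, comparing $I$ and $-I$, we see that $F'$ is orthogonal to $F_2$
and to every $IF_2$. These vectors span $\HH$, so $F'(v)=0$. This gives (b).
\end{proof}

To intersect spheres we use the classical linear model of M\"obius geometry. Put
\[
\gamma=(\la F,F\ra,-2F,1):\C\to\C^6,\qquad q^\sharp=(1,q,|q|^2)\in\R^6,
\]
so that $D_q(v)=\gamma(v)\cdot q^\sharp$. For a subspace $M\subseteq\R^6$ let
$Z(M)=\{q:q^\sharp\perp M\}$. Let $L_v$ be the span of $\RRe\gamma(v)$ and
$\IIm\gamma(v)$. Then $S_v=Z(L_v)$, and $\dim L_v=2$ when $F_2(v)\ne0$.

\begin{remark}\label{spheres}
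Suppose that $M$ contains some $L_v$. Then $Z(M)$ is defined by one equation
with quadratic part $|q|^2$ and by $\dim M-1$ independent affine equations.
Hence $\dim Z(M)\le1$ if $\dim M=3$, and $Z(M)$ is finite if $\dim M=4$.
\end{remark}

\section{Simultaneous pre-images and omitted values}\label{simult}

The coefficient of $v^n$ in \eqref{D} is a non-constant affine function of $q$,
and the higher coefficients do not depend on $q$. Therefore
\begin{equation}\label{degree}
d=\max\{n,\deg\la F,F\ra\}\le 2n .
\end{equation}
When $d>n$ we denote by $\lambda$ the common leading coefficient of the
polynomials $D_q$. When $d<2n$ we have $\la a_n,a_n\ra=0$, so $\RRe a_n$ and
$\IIm a_n$ are orthogonal and have the same non-zero length. Thus
\begin{equation}\label{onto}
d<2n\quad\Longrightarrow\quad q\mapsto\la a_n,q\ra\text{ maps $\HH$ onto }\C .
\end{equation}

The following lemma is the analogue for $\Phi$ of Armstrong's bound on the
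dimension of a twistor discriminant locus \cite[Proposition 4.2]{Arm}; see also
\cite{AB}.

\begin{lemma}\label{multiple}
The set $\{(v,q): q\notin W,\ D_q(v)=D'_q(v)=0\}$ has dimension at most $2$.
\end{lemma}
\begin{proof}
Consider its projection to the $v$-plane. Over the finitely many zeros of $F'$
the fibres have dimension at most $2$. The set $\{F_2=0\}$ has dimension at most
$1$, since $F$ is holomorphic and non-constant, and over it the fibres have at
most one point.

Let $\Omega$ be the set of remaining points $v$. The fibre over $v\in\Omega$ is
$Z(M_v)\setminus W$, where $M_v$ is spanned by the real and imaginary parts of
$\gamma(v)$ and $\gamma'(v)$. The vectors $\gamma(v)$ and $\overline{\gamma(v)}$
are independent, and by Lemma~\ref{basic}(b) $\gamma'(v)$ is not in their span.
So $\dim M_v\in\{3,4\}$. By Remark~\ref{spheres}, it suffices to prove that the
fibres are empty over any open disc $B\subseteq\Omega$ on which $\dim M_v=3$.

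On $B$, the maps $\gamma,\gamma',\bar\gamma$ form a frame of the bundle
$M_v\otimes\C$. Their derivatives with respect to $\bar v$ are
$0,0,\overline{\gamma'}$. Hence the bundle is preserved by
$\partial/\partial\bar v$ and, being invariant under conjugation, by
$\partial/\partial v$. It follows that $M_v$ is constant on $B$. If
$q\in Z(M_v)$, then $D_q$ vanishes on $B$, and so $q\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(1) For $q\notin W$ we have $N^++N^-+N^0=\deg D_q$. The coefficients of
$v,\dots,v^d$ in $D_q$ are affine in $q$. So, for $m\ge0$, the set
$E_m=\{q:\deg D_q\le m\}$ is an affine subspace containing $W$, and
$\Pi=E_{d-1}$. If $d>n$, then $\Pi=\emptyset$. If $d=n$, then $\Pi$ is a
$2$-plane by \eqref{onto}.

(2) By Lemma~\ref{basic}(a), $\#\Phi^{-1}(q)=d$ if and only if $D_q$ has exactly
$d$ distinct roots, and then each root gives one pre-image. So $\Delta$ is the
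union of $\Pi$ and of the zero set of the discriminant of $D_q$. It has
dimension at most $2$ by (1) and Lemma~\ref{multiple}.

(3) A value $q$ is omitted by $\Phi$ exactly when $D_q$ is a non-zero constant.
So the omitted set is $E_0\setminus W$, where $\dim E_0\le2$. If $E_0$ is a
line, then $D_q(0)$ is a polynomial of degree $2$ along it, and $\#W\le2$.

Suppose that $E_0$ is a plane. Applying the same isometry of $\HH$ to $F$ and to
$q$ does not change $D_q$, so we may assume $E_0=\{q_1=0\}$. By \eqref{D}, the
polynomials $f_2$, $f_3$ and $\la F,F\ra$ are constant, and so are $h$, $\hat h$
and $g\hat g$. As $g$ and $\hat g$ are not both constant, $g\hat g=0$. On $E_0$
we obtain $D_q=(h-q_2)(\hat h-\bar q_2)$, so $W$ has one or two points. In
particular $\#W\le2$ in all cases. The examples below complete the proof.
\end{proof}

\begin{example}
The following table is read off from \eqref{split}. In the third row
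$\kappa\in\{1,0,-1\}$.
\[
\begin{array}{l|l|l|l}
(g,\hat g,h,\hat h)&E_0&D_q\text{ on }E_0&\text{omitted set}\\ \hline
(v,v,0,0)&\emptyset&&\text{empty}\\
(1-2v^2,1,v,2v)&\{0\}&1&\text{a point}\\
(\kappa-v^2,1,v,v)&\R k&\kappa+|q|^2&\text{a line minus $0$, $1$, $2$ points}\\
(v,0,0,0)&\R j+\R k&|q_2|^2&\text{a plane minus one point}\\
(v,0,1,0)&\R j+\R k&(q_2-1)\bar q_2&\text{a plane minus two points}
\end{array}
\]
\end{example}

\begin{remark}\label{counter}
The fourth row is the function $P(q)=q*\ell_+$. For it $D_j\equiv1$, so none of
$P$, $P^\vee$, $P_\R$ attains $j$. The proof of \cite[Theorem 1.5]{AS} assumes
that $D_q$ always has a root. In twistor terms, the lift $[s,u,sv,0]$ of this
function misses all points but one of the line $X_0=X_3=0$, and that line
projects onto $\Pi\cup\{\infty\}$.
\end{remark}

\section{Pre-images without the companion}\label{alone}

The idea behind Theorem~\ref{B} is that, for large $q$, at most five monomials
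of $D_q$ govern the arguments of its roots, whatever the value of $d$.

\subsection{The estimate}
The angular equidistribution of the roots of sparse polynomials is classical,
see \cite{Hay,Kho}. We include the usual proof, because we need the exact
constant.

\begin{lemma}\label{sparse}
Let $\varphi\in\C[v]$ have degree $m$ and at most $t+1$ monomials, with
$\varphi(0)\ne0$. Then $\varphi$ has at least $m/2-t$ roots in $\C^+$, counted
with multiplicity.
\end{lemma}
\begin{proof}
Consider a ray $\{re^{\imath\theta}:r>0\}$ containing no roots. For each
$\psi\in\R$, the real polynomial
$r\mapsto\RRe(e^{\imath\psi}\varphi(re^{\imath\theta}))$ has at most $t+1$
monomials. It vanishes identically for at most one $\psi$ modulo $\pi$.
Otherwise it has at most $t$ positive roots, by Descartes' rule. Hence a
continuous argument of $\varphi$ along the ray ranges over an interval of length
at most $t\pi$: a longer interval would give $t+1$ roots for an open set of
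$\psi$.

For small $\varepsilon>0$, the argument principle now shows that the sector
$\varepsilon<\arg v<\pi-\varepsilon$ contains at least
$(m(\pi-2\varepsilon)-2t\pi)/2\pi$ roots. Let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{lower}
There is $R>0$ such that $N^\pm(q)\ge\frac12\deg D_q-4$ for $|q|>R$.
\end{prop}
\begin{proof}
Passing to the companion exchanges $N^+$ and $N^-$, so we consider only $N^+$.
It is enough to show that any sequence of quaternions $q\to\infty$ has a
subsequence on which the inequality holds. We omit the index of the sequence.

\smallskip\noindent\textbf{First case: $d=2n$.}
We may assume $q/|q|\to u$. Then
\[
|q|^{-2}D_q(|q|^{1/n}v)\longrightarrow\lambda v^{2n}-2\la a_n,u\ra v^n+1 .
\]
By Lemma~\ref{sparse} and Hurwitz's theorem, eventually $N^+(q)\geq d/2-2$.

\smallskip\noindent\textbf{Second case: $d<2n$.}
All the $D_q$ belong to the real vector space
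\[
V=\operatorname{Span}_\R\{1,f_0,f_1,f_2,f_3,\la F,F\ra\}\subset\C[v].
\]
Let $\mathcal E$ be the set of degrees of its non-zero elements, and let $V_l$
be the subspace of elements of degree at most $l$. We have
$\sum_l\dim V_l/V_{l-1}\le6$, and $\dim V_n/V_{n-1}=2$ by \eqref{onto}. Since
$0\in\mathcal E$, it follows that
\begin{equation}\label{four}
\#(\mathcal E\setminus\{0\})\le4 .
\end{equation}
Let $c_l:V\to\C$ be the coefficient of $v^l$. If $l\notin\mathcal E$, then $c_l$
vanishes on the kernel of the linear map $(c_{l+1},\dots,c_d)$, and so factors
through it. Hence there is a constant $C$ such that, on $V$,
\begin{equation}\label{small}
|c_l|\rho^l\le\frac C\rho\sum_{m>l}|c_m|\rho^m
\qquad(l\notin\mathcal E,\ \rho\geq1).
\end{equation}

Since $|q|^{-2}D_q\to1$ locally uniformly, eventually $D_q\not\equiv0$, and all
its roots tend to $\infty$. We may assume that $\delta=\deg D_q$ is constant,
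and that it is positive, as otherwise there is nothing to prove. Order the roots
so that $|v_1|\le\dots\le|v_\delta|$. Passing to a subsequence, all the ratios
$v_l/|v_m|$ converge in $\C\cup\{\infty\}$. The indices then split into blocks
of consecutive integers, two indices being in the same block when this limit is
finite and non-zero.

Fix a block $\{a+1,\dots,b\}$. Put $\rho=|v_b|$ and $\zeta_l=\lim v_l/\rho$ for
$a<l\le b$. For a suitable $\kappa\neq0$ depending on $q$,
\[
\kappa D_q(\rho v)=\prod_{l\le b}\Big(v-\frac{v_l}\rho\Big)
\prod_{l>b}\Big(1-\frac{\rho v}{v_l}\Big)
\longrightarrow v^a\prod_{a<l\le b}(v-\zeta_l).
\]
The coefficients $\kappa c_m(D_q)\rho^m$ of the left hand side are bounded, and
$\rho\to\infty$. By \eqref{small}, only exponents in $\mathcal E$ occur in the
limit. By Lemma~\ref{sparse}, at least
\[
\frac{b-a}2-\#(\mathcal E\cap\{a+1,\dots,b\})
\]
of the $\zeta_l$ lie in $\C^+$, and eventually so do the corresponding $v_l$.
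Summing over the blocks and using \eqref{four}, we get $N^+(q)\ge\delta/2-4$.
\end{proof}

Since $N^++N^-\le d=\deg D_q$ outside $\Pi$, inequality \eqref{half} follows.

\begin{remark}
The restriction to large $q$ is necessary. Let $K\subset\HH\setminus\Pi$ be
compact. The roots of $D_q$ are bounded for $q\in K$. So, for large $T>0$, the
function given by $F(v+\imath T)$ omits the whole of $K$, while it has the same
$d$ and the same $\Pi$ as $P$.
\end{remark}

\subsection{Optimality}
Call a non-zero real polynomial \emph{admissible} if its roots are simple and
the non-real ones satisfy $|\IIm v|>1$.

\begin{lemma}\label{perturb}
Let $\varphi$ be admissible and let $\psi$ be a real polynomial with
$e=\deg\psi-\deg\varphi>0$. For small real $\varepsilon\neq0$, the polynomial
$\varphi-\varepsilon\psi+\varepsilon^2$ is admissible. If $e$ is odd, it has one
more real root than $\varphi$. If $e$ is even, it has two more for one sign of
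$\varepsilon$, and the same number for the other sign.
\end{lemma}
\begin{proof}
As $\varepsilon\to0$ with fixed sign, $\deg\varphi$ roots converge to those of
$\varphi$. The other $e$ roots, multiplied by $|\varepsilon|^{1/e}$, converge to
the solutions of $\zeta^e=\kappa\sgn\varepsilon$, where $\kappa$ is the ratio of
the leading coefficients of $\varphi$ and $\psi$. In both groups the limits are
distinct. Since non-real roots come in conjugate pairs, a root is eventually
real exactly when its limit is real.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}]
Put $c=|d-2\nu|$, so that $c\equiv d\pmod 2$ and $c\le\min\{d,8\}$. We first
construct $F$, of twistor degree $d$, and arbitrarily large $q$ such that $D_q$
is admissible, has degree $d$ and has exactly $c$ real roots.

Let $m$ be the largest even integer smaller than $d$. Set $A=\pm v^2$ if $m\ge2$
and $B=\pm2v^2$ if $m\ge4$; otherwise set $A=0$, respectively $B=0$. For $t>2$
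the polynomial $\varphi_t=(A-t)(B-t)$ is admissible, of degree $\min\{m,4\}$. By
choosing the two signs we can give it any even number of real roots up to its
degree.

\smallskip\noindent\textbf{First case: $d\le6$.}
Take $(g,\hat g,h,\hat h)=(v^d,0,A,B)$. Then $n=d$ and $\la F,F\ra=AB$, so the
twistor degree is $d$ by \eqref{degree}. For real $s$,
\[
D_{s+tj}=\varphi_t-sv^d+s^2 .
\]
By Lemma~\ref{perturb}, a small $s$ adds one real root if $d$ is odd, and zero
or two, as we wish, if $d$ is even. This produces every allowed $c$.

\smallskip\noindent\textbf{Second case: $d\ge7$.}
Now $m\ge6$. The polynomial $-v^{2m}-\frac14(A-B)^2$ is a product of four linear
and $m-2$ quadratic real factors. Since $m<d\le2m$, we can write it as $g\hat g$
with $g,\hat g$ real and $\deg g=d>\deg\hat g$. Take $f_2=v^m$ and
$f_3=(A+B)/2$. Again $n=d$ and $\la F,F\ra=g\hat g+f_2^2+f_3^2=AB$, so the
twistor degree is $d$. For real $r,s$,
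\[
D_{s+rj+tk}=\varphi_t-2rv^m+r^2-s(g+\hat g)+s^2 .
\]
Given $t$, apply Lemma~\ref{perturb} twice, choosing first $r$ and then $s$. The
first step adds zero or two real roots, as we wish, and the second is as in the
previous case. This again produces every allowed $c$.

\smallskip
Now replace $F(v)$ by $F(v\pm\imath)$. The twistor degree is unchanged, and the
roots of $D_q$ are translated by $\mp\imath$. For the chosen values of $q$, the
$d$ roots are simple and non-real, and $(d\mp c)/2$ of them lie in $\C^+$. For
one of the two signs this number is $\nu$. The same holds in a neighbourhood of
each such $q$. Since $t$ is arbitrarily large, Lemma~\ref{basic}(a) concludes
the proof.
\end{proof}

\begin{example}
Take $g=v^8+\frac14$, $\hat g=-v^4$, $f_2=v^6$, $f_3=\frac32v^2$. The function
given by $F(v+\imath)$ has twistor degree $8$ and omits an unbounded open set.
\end{example}

\subsection{Two complements}
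If the degree of $D_q$ never drops, a smaller twistor degree already forces the
existence of a pre-image.

\begin{prop}\label{five}
If $d>n$ and $d\geq5$, then the set of values omitted by $P$ is bounded. This
fails for $d=4$.
\end{prop}
\begin{proof}
Let $d>n$, and suppose that $N^+(q)=0$ along a sequence $q\to\infty$. Write
$D_q(v)=D_q(0)\prod_{l=1}^d(1-w_lv)$, so that $\IIm w_l\ge0$. We have
$D_q(0)\sim|q|^2$, and the other coefficients of $D_q$ are $O(|q|)$. So
$\sum w_l$ and $\sum w_l^2$ are $O(|q|^{-1})$, and
\[
\sum|w_l|^2=\RRe\sum w_l^2+2\sum(\IIm w_l)^2
\le\Big|\sum w_l^2\Big|+2\Big|\sum w_l\Big|^2=O(|q|^{-1}).
\]
Hence $|\lambda|\,|q|^{-2}\sim\prod|w_l|=O(|q|^{-d/2})$, which gives $d\le4$.
For $F=(v+\imath)^2$ and real $q>0$, the polynomial $D_q=((v+\imath)^2-q)^2$ has
no roots in $\C^+$.
\end{proof}

In generic directions, the deviations from $d/2$ at opposite values cancel.

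\begin{prop}\label{opposite}
For every $u\in\HH$ outside a semialgebraic set of dimension at most $3$,
\[
\#P^{-1}(tu)+\#P^{-1}(-tu)=d\qquad\text{for all sufficiently large }t>0 .
\]
\end{prop}
\begin{proof}
Let $t\to+\infty$. If $d=2n$, then
\[
t^{-2}D_{tu}(t^{1/n}v)\to\la v^na_n-u,v^na_n-u\ra=\lambda(v^n-w_1)(v^n-w_2).
\]
If some $w_l$ is real, then $u\in\R\cdot(\RRe a_n+\SF\IIm a_n)$ by
Lemma~\ref{basic}(a). If $w_1=w_2$, then $\la a_n,u\ra^2=\lambda|u|^2$. This
equation is non-trivial, its two sides being quadratic forms of ranks $1$ and
$4$. We exclude these two sets of $u$.

If $d<2n$, then $t^{-2}D_{tu}(t^{1/n}v)\to|u|^2-2\la a_n,u\ra v^n$. If moreover
$d>n$ and $\rho=t^{1/(d-n)}$, then
$\rho^{-d}D_{tu}(\rho v)\to\lambda v^d-2\la a_n,u\ra v^n$, and
$\rho/t^{1/n}\to\infty$. By \eqref{onto} we may assume that $\la a_n,u\ra$ is
not real and, when $d>n$, that $\la a_n,u\ra/\lambda$ is not real.

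In all cases the $d$ roots of $D_{tu}$ are eventually simple, and they fall into
one or two groups. After a positive rescaling, each group converges to the
solutions of an equation $\zeta^e=w$ with $w\notin\R$. Replacing $u$ by $-u$
replaces each $w$ by $-w$. The solutions of $\zeta^e=\pm w$ are non-real and
symmetric about the origin, so exactly $e$ of them lie in $\C^+$. The exponents
$e$ add up to $d$.
\end{proof}

\section{Functions with a constant number of pre-images}\label{constant}

Let $\Gamma=\bigcup_{x\in\R}S_x$ be the image of $P_\R$. It has dimension at
most $3$, and it is unbounded because $F$ is not constant. The set
$U=\HH\setminus(\Gamma\cup\Pi)$ consists of the $q$ for which $D_q$ has degree
$d$ and no real roots. It is open and dense, and $b=N^+-N^-$ is locally constant
on it. Factorising $D_q$, we see that
\begin{equation}\label{arg}
\pi\, b(q)=\big[\arg D_q(x)\big]_{x=-\infty}^{x=+\infty}\qquad(q\in U),
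\end{equation}
where $\arg$ is a continuous argument along $\R$.

We call $F$ \emph{balanced} if $b\equiv0$ on $U$. It suffices to check this on a
dense subset of $U$. If $\#P^{-1}(q)$ is constant outside a proper algebraic
set, then Proposition~\ref{opposite}, applied to a line $\R u$ not contained in
that set, shows that the constant is $d/2$. Therefore, by Theorem~\ref{A}(2),
\emph{$\#P^{-1}(q)$ is generically constant if and only if $F$ is balanced.}

\begin{lemma}\label{flat}
Suppose that $F$ is not real and that $\Gamma$ lies in an affine hyperplane.
Then $F$ is balanced if and only if $d$ is even and, in case $n$ is odd,
$\lambda>0$.
\end{lemma}
\begin{proof}
After a translation, which does not affect $n$, $d$ and $\lambda$, the
hyperplane is $e^\perp$ for a unit quaternion $e$. For real $x$, the inclusion
$S_x\subset e^\perp$ gives $F_1(x)\in e^\perp$ and $F_2(x)\in\R e$. So
$F=c+\imath re$, where the polynomial $c$ has coefficients in $e^\perp$ and
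$r\not\equiv0$ is a real polynomial. Let $q=y+se$ with $y\perp e$ and
$s\in\R\setminus\{0\}$. For real $x$,
\[
D_q(x)=|c(x)-y|^2+s^2-r(x)^2-2\imath s\,r(x)\notin(-\infty,0].
\]
So in \eqref{arg} we may use the principal argument.

If $d$ is odd, then $b$ is odd and $F$ is not balanced. Let $d$ be even. Then
$D_q(x)/|D_q(x)|$ has the same limit at both ends of $\R$, and $b(q)=0$ unless
the leading coefficient of $D_q$ is a negative real number. If $d=n$, then
$\la a_n,a_n\ra=0$ forces $\deg r=n$, and this coefficient is not real. If
$d>n$, it is the leading coefficient $\lambda$ of the real polynomial
$|c|^2-r^2$. When $\lambda<0$ we have $\deg r=n$, and the argument tends to
$-\pi\sgn(s\,r(\pm\infty))$ as $x\to\pm\infty$. In this case $b(q)=0$ if and
only if $n$ is even.
\end{proof}

The restriction $F|_\R$ has eight real polynomial coordinates. We call $F$
\emph{primitive} if they generate the field $\R(x)$ over $\R$.

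\begin{lemma}\label{primitive}
If $F$ is primitive and not real, and $\Gamma$ lies in no affine hyperplane,
then $F$ is not balanced.
\end{lemma}
\begin{proof}
We shall find a point of $\Gamma$ across which $b$ jumps.

\smallskip\noindent\textbf{First step: coinciding spheres.}
By primitivity there is a real rational function $\chi$ of eight variables such
that, for $x\in\R$ outside a finite set $Y$, its denominator does not vanish at
$F(x)$ and $\chi(F(x))=x$. Thus, for real $x,x'$, the conditions $x\notin Y$ and
$F(x')=F(x)$ imply $x'=x$.

Suppose that for infinitely many $x\in\R$ there is $x'\in\R$ with
$F(x')=F^\vee(x)$. For all but finitely many of them $x'\notin Y$, and then
$x'=\sigma(x)$, where $\sigma=\chi\circ F^\vee$ is a real rational function. So
$F\circ\sigma=F^\vee$ identically. As $F$ and $F^\vee$ are polynomials of the
same degree, $\sigma$ is affine. Conjugating the coefficients gives
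$F^\vee\circ\sigma=F$. Hence $F\circ\sigma\circ\sigma=F$, and $\sigma$ is an
involution. It is not the identity, because $F$ is not real. Thus
$\sigma(v)=\tau-v$ with $\tau\in\R$, and
\begin{equation}\label{mirror}
D_q(\tau-\bar v)=\overline{D_q(v)}\qquad\text{for all }q\text{ and }v.
\end{equation}
We call this the \emph{symmetric case}.

Recall that $S_x$ determines $F(x)$ up to conjugation. We conclude that, for all
but finitely many real $x$, the only real $x'$ with $S_{x'}=S_x$ are $x$ and, in
the symmetric case, $\tau-x\ne x$.

\smallskip\noindent\textbf{Second step: distinct spheres.}
The set $X=\{x\in\R:F_2(x)\ne0\}$ is cofinite in $\R$, so
$T=\{(x,q):x\in X,\ q\in S_x\setminus\Pi\}$ has dimension $3$. Let
$T'\subseteq T$ be the set of pairs such that $q\in S_{x'}$ for some real $x'$
with $S_{x'}\neq S_x$. We claim that $\dim T'\le2$.

The points $x'\notin X$ give finitely many values of $q$, so we may restrict to
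$x'\in X$. Then $L_x\neq L_{x'}$ and $q\in Z(L_x+L_{x'})$. If
$\dim(L_x+L_{x'})=4$ for one pair $(x,x')$, then this holds for all pairs
outside an algebraic set of dimension at most $1$. By Remark~\ref{spheres} the
triples $(x,x',q)$ under consideration then form a set of dimension at most $2$,
and the claim follows.

Otherwise any two of the planes $L_x$, $x\in X$, share a line. Then either they
all contain a common vector $\xi\ne0$, or they all lie in one $3$-dimensional
space. In the first case $\xi\cdot q^\sharp=0$ on the spheres $S_x$, $x\in X$,
and by continuity on $\Gamma$. Since $\Gamma$ is unbounded, this equation has no
term in $|q|^2$. So $\Gamma$ lies in a hyperplane, which is excluded. In the
second case, for $L_x\ne L_{x'}$, the space $L_x+L_{x'}$ contains all the
planes. Hence $Z(L_x+L_{x'})\subseteq W\subseteq\Pi$, and the claim holds again.

\smallskip\noindent\textbf{Third step: the jump.}
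By Lemma~\ref{basic}(b), the pairs in $T$ with $D_q'(x)=0$ also form a set of
dimension at most $2$. By the first two steps and \eqref{mirror}, we can choose
$(x,q)\in T$ such that the real roots of $D_q$ are simple and are exactly $x$
and, in the symmetric case, $\tau-x$. Write $q=\Phi(x,I)$, and put
$q_\pm=\Phi(x\pm\imath\varepsilon,I)$ with $\varepsilon>0$ small.

Since $q\notin\Pi$, the $d$ roots of $D_{q_\pm}$ are close to those of $D_q$,
and the non-real roots stay in their half-planes. The root near $x$ is
$x\pm\imath\varepsilon$. In the symmetric case the root near $\tau-x$ is
$\tau-x\pm\imath\varepsilon$, by \eqref{mirror}. So $q_\pm\in U$ and
$b(q_+)-b(q_-)\in\{2,4\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $F=G\circ p$, with $p$ a real polynomial, and mark with $G$ the
objects associated with $G$. Then $D_q=D_q^G\circ p$. By \eqref{arg}, on the
dense set $U\cap U^G$ we have $b=0$ if $\deg p$ is even, and $b=\pm b^G$ if
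$\deg p$ is odd. So (ii) implies that $F$ is balanced. The same is true of (i),
because then every $D_q$ has real coefficients. If (i) fails and (iii) holds,
then $F$ is balanced by Lemma~\ref{flat}.

Conversely, let $F$ be balanced, and assume that (i) and (ii) fail. We use the
polynomial form of L\"uroth's theorem \cite[Chapter 1]{Sch}: a field between
$\R$ and $\R(x)$ that contains a non-constant polynomial equals $\R(p)$ for some
$p\in\R[x]$. Apply it to the field generated by the coordinates of $F|_\R$.
Since $\R(p)\cap\R[x]=\R[p]$, we get $F=G\circ p$ with $G$ a primitive
polynomial. By our assumptions $G$ is not real and $\deg p$ is odd. So $G$ is
balanced and $\Gamma^G=\Gamma$. By Lemma~\ref{primitive}, $\Gamma$ lies in a
hyperplane, and Lemma~\ref{flat} gives (iii).
\end{proof}

\begin{example}
Let $F=v(\kappa+\imath i)$ with $\kappa>0$, $\kappa\ne1$. Then $n=1$, $d=2$,
$\lambda=\kappa^2-1$ and $\Gamma\subset i^\perp$, while (i) and (ii) fail. For
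$\kappa>1$ the function $P$ attains a generic quaternion exactly once. For
$\kappa<1$, the proof of Lemma~\ref{flat} shows that $N^+=2$ on one side of the
hyperplane $i^\perp$ and $N^+=0$ on the other.
\end{example}

\end{document}
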